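\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{maintheorem}[lemma]{Theorem (Additive stability)}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{minors}[lemma]{Products of minors}
\newtheorem{action}[lemma]{The group action}
\newtheorem{normalization}[lemma]{Normalization}
\newtheorem{defects}[lemma]{Defects and level sets}

\newcommand{\g}{{\sf g}}
\newcommand{\la}{\lambda}
\newcommand{\C}{{\mathbb C}}
\newcommand{\GL}{{\rm GL}}
\renewcommand{\refname}{\large\bf References}

\begin{document}
\title{\textbf{Additive stability of Kronecker coefficients via products of minors}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the additive stability theorem of Vallejo and Manivel.
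Each Kronecker coefficient in the sequence is the dimension of a space of
polynomials in the minors of a generic matrix. The additive matrix singles out
one product of minors, and multiplication by it embeds each space in the next.
A pigeonhole count shows that this embedding is onto from an explicit point on.
The proof needs no polytopes, no algebraic geometry and no finite generation
theorem.

\smallskip
AMS subject classification: 05E10, 20C30, 20G05.

{\em Key Words}: Kronecker coefficient, Stability, Additive matrix,
Schur module, Highest weight vector.
\end{abstract}

\section{Introduction}

For a partition $\la$ of $m$, write $\chi^\la$ for the corresponding
irreducible complex character of ${\sf S}_m$. The Kronecker coefficients
\[
\g(\la,\mu,\nu)=\langle\chi^\la\otimes\chi^\mu,\chi^\nu\rangle
\]
are symmetric in their three arguments. They are hard to describe one at a time,
but along certain rays they become constant. The first instance, stated by
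Murnaghan~\cite{mur} and proved by Littlewood~\cite{lit}, is that
$\g(\la+(n),\mu+(n),\nu+(n))$ does not depend on $n$ once $n$ is large.

Two later identities are of the same kind. If $\mu_i-\mu_{i+1}$ and
$\nu_i-\nu_{i+1}$ are both at least $|\la|-\la_1$, then
\begin{equation}\label{eq:rows}
\g(\la+(i),\mu+(1^i),\nu+(1^i))=\g(\la,\mu,\nu);
\end{equation}
see \cite[Thm.~10.2]{vdiag}, and \cite{pp} for a variant.
If the lengths of $\la$, $\mu$, $\nu$ are at most $p$, $q$, $pq$, respectively,
then
\begin{equation}\label{eq:box}
\g(\la+(q^p),\mu+(p^q),\nu+(1^{pq}))=\g(\la,\mu,\nu);
\end{equation}
see \cite[Thm.~3.1]{vrect}.

Stembridge~\cite{stem} began the systematic study of the directions in which
stability occurs. A large family of them comes from discrete tomography.
Call a $p\times q$ matrix $A=(a_{i,j})$ of nonnegative integers
\emph{additive} if real numbers $x_1,\dots,x_p,y_1,\dots,y_q$ can be chosen so that
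\begin{equation}\label{eq:add}
a_{i,j}>a_{k,l}\ \Longrightarrow\ x_i+y_j>x_k+y_l .
\end{equation}
The theorem below is due to Vallejo~\cite[Thm.~1.1]{val} and, independently,
to Manivel~\cite{man15}, whose method goes back to~\cite{man97}.
The explicit bound in its last sentence is a by-product of our proof.

\begin{maintheorem}\label{thm:main}
Suppose that the partitions $\alpha$, $\beta$, $\gamma$ list, respectively, the
row sums, the column sums and the decreasingly sorted entries of an additive
matrix $A$. Whenever $\la$, $\mu$, $\nu$ are partitions with
$|\la|=|\mu|=|\nu|$, the sequence
\[
\g(\la+n\alpha,\mu+n\beta,\nu+n\gamma),\qquad n=0,1,2,\dots,
\]
is weakly increasing and bounded, hence eventually constant.
In fact it is constant for $n\ge D(\la,\mu,\nu)$, where $D$ is the linear form
defined in~\eqref{eq:D}.
\end{maintheorem}

Several proofs are known. Vallejo, using an idea of Stembridge, bounds the
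sequence by a sum of Kostka numbers. He controls that sum with a polyhedral
characterization of additivity and two limiting arguments, and derives
monotonicity from separate theorems. Manivel applies the Borel--Weil theorem and
expands sections of line bundles along a subvariety of a flag variety, whose
normal bundle he analyzes. This also gives him information on the limit.
Sam and Snowden~\cite{ss} prove the more general fact that stability holds
whenever $\g(n\alpha,n\beta,n\gamma)=1$ for all $n$. They rely on Borel--Weil and
on the finite generation of invariants and covariants. Other geometric proofs of
that fact are in~\cite{par,pel}, the second with a geometric bound for stability.
To reach Theorem~\ref{thm:main} from it, one must still verify its hypothesis
for additive matrices, as is done in \cite[\S6]{val} and in~\cite{pel2}.

Our proof uses only the textbook description of a Kronecker coefficient as the
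dimension of a space of highest weight vectors, written as polynomials in
minors. We multiply by one fixed product of minors $\Delta$, and we show, by
counting factors, that for large $n$ every product in the target space is
divisible by $\Delta$. Monotonicity, boundedness and the explicit bound thus
come from a single map.

The ingredients have precedents. Multiplying highest weight vectors is the usual
source of monotonicity~\cite{chm,man15,stem}. The invariance of a minor indexed by
a Young diagram is familiar from skew Howe duality~\cite{howe}. The exchange
argument in Lemma~\ref{lem:level}(b) is the one by which additivity implies
uniqueness in tomography~\cite{flrs}. The form $D$ is the one behind Manivel's
convexity condition and his inequalities~\cite{man15}. The closest argument we
know concerns plethysm: de Boeck, Paget and Wildon~\cite{bpw} obtain bijections
between spaces of highest weight vectors by inserting a column that every
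relevant tableau is forced to contain, and Paget and Wildon~\cite{pw} prove
stability by bounding the number of exceptional columns. What we add is the
observation that, for Kronecker coefficients, additivity forces all the factors
of $\Delta$ to appear, and that this alone proves the theorem.

Section~\ref{sec:rep} recalls the classical background, and
Section~\ref{sec:tomo} proves one lemma on additive matrices.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
Section~\ref{sec:other}, which the proof does not need, recovers
\eqref{eq:rows} and \eqref{eq:box} and gives examples of the bound.

\section{Representation theory of the general linear group}\label{sec:rep}

We write $[m]=\{1,\dots,m\}$ and $\ell(\la)$ for the length of $\la$.
Partitions are padded with zeros and added coordinatewise.
Fix positive integers $p$ and $q$. The elements of $[p]\times[q]$ are called
\emph{cells}. A triple of partitions $(\la,\mu,\nu)$ of equal size
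\emph{fits} if $\ell(\la)\le p$, $\ell(\mu)\le q$ and $\ell(\nu)\le pq$.

\begin{minors}
Let $Z=(z_{c,k})$ be a square matrix of indeterminates, with rows indexed by the
cells $c$ in lexicographic order and columns indexed by $k\in[pq]$.
For a nonempty set of cells $J$, let $\Delta_J$ be the minor of $Z$ on the rows
in $J$ and the first $|J|$ columns. Its \emph{size} is $|J|$.
By a \emph{product} we mean an expression
$P=\Delta_{J_1}\cdots\Delta_{J_r}$, $r\ge0$, with repetitions allowed.
\begin{itemize}
\item $P$ has \emph{shape} $\nu$ if $\nu_s$ of its factors have size at least
$s$, for each $s$. It then has $\nu_s-\nu_{s+1}$ factors of size $s$.
\item $P$ has \emph{weight} $(\la,\mu)$ if, counting with multiplicity, the sets
$J_1,\dots,J_r$ contain $\la_i$ cells of the form $(i,\cdot)$ and $\mu_j$ cells
of the form $(\cdot,j)$, for each $i$ and $j$.
\end{itemize}
Shapes and weights add when products are multiplied.
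\end{minors}

\begin{action}
The group $\GL(\C^p\otimes\C^q)$ acts on the polynomial ring $\C[Z]$ by algebra
automorphisms, through linear substitution of the rows of $Z$.
In particular, $(g,h)\in G=\GL_p\times\GL_q$ acts by
\begin{equation}\label{eq:action}
z_{(i,j),k}\longmapsto\sum_{i',j'}g_{i',i}\,h_{j',j}\,z_{(i',j'),k}.
\end{equation}
A product of weight $(\la,\mu)$ is a vector of that weight for the diagonal
torus of $G$. Let $U\subseteq G$ consist of the pairs of upper unitriangular
matrices. Define $H(\la,\mu,\nu)$ to be the space of $U$-invariant polynomials
that are linear combinations of products of shape $\nu$ and weight $(\la,\mu)$.
\end{action}

The following classical statement is the only outside result that we use.

\begin{theorem}\label{thm:model}
If $(\la,\mu,\nu)$ fits, then $\g(\la,\mu,\nu)=\dim H(\la,\mu,\nu)$.
\end{theorem}
\begin{proof}
The span $S^\nu$ of all products of shape $\nu$ is the Schur module of
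$\GL(\C^p\otimes\C^q)$, with character $s_\nu$ \cite[\S\S8.1--8.3]{ful}.
By \cite[I.7]{mac}, its character as a $G$-module is
\[
s_\nu(u_1v_1,\dots,u_pv_q)=\sum_{\la,\mu}\g(\la,\mu,\nu)\,s_\la(u)\,s_\mu(v).
\]
So $\g(\la,\mu,\nu)$ is the multiplicity in $S^\nu$ of the irreducible
$G$-module of highest weight $(\la,\mu)$. This multiplicity is the dimension of
the space of $U$-invariant vectors of weight $(\la,\mu)$. Since products are
weight vectors, that space is $H(\la,\mu,\nu)$.
\end{proof}

\section{Discrete tomography}\label{sec:tomo}

Let $A$, $\alpha$, $\beta$, $\gamma$ be as in Theorem~\ref{thm:main}.

\begin{normalization}\label{par:norm}
Appending a zero row to $A$ preserves~\eqref{eq:add}, provided the new $x_i$ is
sufficiently negative. The same holds for columns, and $\alpha$, $\beta$,
$\gamma$ do not change. We may therefore take the size $p\times q$ of $A$ so
large that a given triple $(\la,\mu,\nu)$ fits. For a cell $c=(i,j)$, put
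$w(c)=x_i+y_j$. After multiplying all the $x_i$ and $y_j$ by a large positive
number, we have
\begin{equation}\label{eq:gap}
a_c>a_d\ \Longrightarrow\ w(c)\ge w(d)+1
\end{equation}
for all cells $c$, $d$. Fix any choice of $p$, $q$, $x$, $y$ with these
properties.
\end{normalization}

\begin{defects}
Let $w_1\ge\dots\ge w_{pq}$ be the numbers $w(c)$ in decreasing order.
The \emph{defect} of a minor $\Delta_J$ is the nonnegative number
\[
w_1+\dots+w_{|J|}-\sum_{c\in J}w(c).
\]
By the definitions of shape and weight, the defects of the factors of any
product of shape $\nu$ and weight $(\la,\mu)$ add up to
\begin{equation}\label{eq:D}
D(\la,\mu,\nu)=\sum_{s=1}^{pq}w_s\nu_s-\sum_{i=1}^px_i\la_i-\sum_{j=1}^qy_j\mu_j .
\end{equation}
The \emph{level sets} of $A$ are the nested sets $I_t=\{c\mid a_c\ge t\}$,
for $1\le t\le\gamma_1$.
\end{defects}

\begin{lemma}\label{lem:level}
Let $I$ be a level set of $A$.
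\begin{itemize}
\item[\rm(a)] The minor $\Delta_I$ is $U$-invariant.
\item[\rm(b)] The minor $\Delta_I$ has defect $0$, and every other minor
$\Delta_J$ of the same size has defect at least $1$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Suppose that $a_{i,j}<a_{i+1,j}$ for some $i$, $j$. Then $x_i<x_{i+1}$,
so~\eqref{eq:add} rules out $a_{i,l}>a_{i+1,l}$ for every $l$. This gives
$\alpha_i<\alpha_{i+1}$, which is false. Thus $A$ weakly decreases down its
columns, and likewise along its rows. Hence $I$ is a Young diagram.
By~\eqref{eq:action}, an element of $U$ adds to row $(i,j)$ of $Z$ a combination
of other rows $(i',j')$ with $i'\le i$ and $j'\le j$. If $(i,j)\in I$, these are
earlier rows that also belong to $I$. So the determinant $\Delta_I$ is unchanged.

(b) Match the cells $c\in I\setminus J$ with the cells $d\in J\setminus I$.
There is at least one pair, and $a_c>a_d$ in each pair. By~\eqref{eq:gap},
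$\sum_{c\in I}w(c)\ge1+\sum_{d\in J}w(d)$. In particular, $I$ maximizes this sum
among the sets of its size, and both claims follow.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Consider the product
\[
\Delta=\Delta_{I_1}\Delta_{I_2}\cdots\Delta_{I_{\gamma_1}} .
\]
It has shape $\gamma$, because $|I_t|\ge s$ exactly when $t\le\gamma_s$.
It has weight $(\alpha,\beta)$, because each cell $c$ lies in $a_c$ of the sets
$I_t$. By Lemma~\ref{lem:level}, $\Delta$ is $U$-invariant and
\begin{equation}\label{eq:zero}
D(\alpha,\beta,\gamma)=0 .
\end{equation}

\begin{prop}\label{prop:step}
If $(\la,\mu,\nu)$ fits, then
\[
\g(\la,\mu,\nu)\le\g(\la+\alpha,\mu+\beta,\nu+\gamma).
\]
Equality holds if $\nu_s-\nu_{s+1}\ge D(\la,\mu,\nu)$ for every $s$ with
$\gamma_s>\gamma_{s+1}$.
\end{prop}
\begin{proof}
Since $\C[Z]$ is a domain and $\Delta\ne0$, multiplication by $\Delta$ is an
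injective linear map
\[
H(\la,\mu,\nu)\longrightarrow H(\la+\alpha,\mu+\beta,\nu+\gamma).
\]
By Theorem~\ref{thm:model}, it remains to show that this map is onto under the
stated condition.

Let $P$ be a product of shape $\nu+\gamma$ and weight $(\la+\alpha,\mu+\beta)$.
By linearity of $D$ and~\eqref{eq:zero}, the defects of its factors add up to
$D(\la,\mu,\nu)$. Take a level set $I$, of size $s$ say. It is the only level set
of that size, so $\Delta_I$ occurs $\gamma_s-\gamma_{s+1}>0$ times in $\Delta$.
Now $P$ has
\[
(\nu_s-\nu_{s+1})+(\gamma_s-\gamma_{s+1})
\]
factors of size $s$. Defects are nonnegative, so by Lemma~\ref{lem:level}(b) at
most $D(\la,\mu,\nu)\le\nu_s-\nu_{s+1}$ of these factors differ from $\Delta_I$.
Hence $\Delta_I$ occurs in $P$ at least as often as in $\Delta$. This holds for
every level set, so $P=\Delta P'$ with $P'$ a product of shape $\nu$ and weight
$(\la,\mu)$.

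Consequently, each $F\in H(\la+\alpha,\mu+\beta,\nu+\gamma)$ equals $\Delta F'$,
where $F'$ is a linear combination of such products $P'$. The quotient
$F'=F/\Delta$ is $U$-invariant because $F$ and $\Delta$ are. Therefore
$F'\in H(\la,\mu,\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalize $A$ as in Paragraph~\ref{par:norm}, and apply
Proposition~\ref{prop:step} to $(\la+n\alpha,\mu+n\beta,\nu+n\gamma)$, which fits.
This shows that the sequence is weakly increasing. By~\eqref{eq:zero}, the value
of $D$ at this triple is $D(\la,\mu,\nu)$ for every $n$. If
$\gamma_s>\gamma_{s+1}$, then parts $s$ and $s+1$ of $\nu+n\gamma$ differ by at
least $n$. So terms $n$ and $n+1$ of the sequence are equal as soon as
$n\ge D(\la,\mu,\nu)$.
\end{proof}

\section{Relations with other stability results}\label{sec:other}

In \cite[\S7]{val}, the stability expressed by \eqref{eq:rows} and \eqref{eq:box}
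is recognized as additive, but the exact ranges of validity are not recovered.
Proposition~\ref{prop:step} gives both identities as stated.

\begin{example}
Let $A$ be the $p\times q$ matrix of ones, and take $x=0$, $y=0$. Then $D=0$,
and Proposition~\ref{prop:step} is identity~\eqref{eq:box}.
\end{example}

\begin{example}
Let $A$ have ones in the cells $(1,1),\dots,(1,i)$ and zeros elsewhere, so that
$(\alpha,\beta,\gamma)=((i),(1^i),(1^i))$. Take $x=(1,0,\dots,0)$ and
$y=(1^i,0,\dots,0)$. Then $w_s=2$ for $s\le i$ and $w_s\le1$ for $s>i$, whence
\[
D(\la,\mu,\nu)\le|\la|-\la_1+(\nu_1+\dots+\nu_i)-(\mu_1+\dots+\mu_i).
\]
Identity~\eqref{eq:rows} and its hypothesis are symmetric in $\mu$ and $\nu$, so
we may assume that $\nu_1+\dots+\nu_i\le\mu_1+\dots+\mu_i$. Then
$D(\la,\mu,\nu)\le|\la|-\la_1\le\nu_i-\nu_{i+1}$, and \eqref{eq:rows} follows.

The case $i=1$ is Murnaghan's stability. For $p=q=2$ and $\la=\mu=\nu=(2,2)$ we
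get $D=4+2-2-2=2$. The sequence is $1,1,2,2,2,\dots$ (see the introduction
of~\cite{bor}), so here the bound in Theorem~\ref{thm:main} is attained.
\end{example}

\begin{example}
For $k\ge1$, let $a_{i,j}=\max\{k+2-i-j,\,0\}$. This is the pyramid of
\cite[Cor.~1.3]{val}. Condition~\eqref{eq:gap} holds with $x_i=1-i$ and
$y_j=1-j$, and all the $w_s$ are at most $0$. Hence the corresponding sequence
is constant for
\[
n\ge\sum_i(i-1)\la_i+\sum_j(j-1)\mu_j ,
\]
whatever $k$ and $\nu$ may be.
\end{example}

\end{document}
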